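\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}

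\title[Stochastic NLS with a noise of arbitrary size]{Long time behavior of mass-critical stochastic NLS with a multiplicative noise of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing mass-critical nonlinear Schr\"odinger equation on $\R^d$, $d\ge1$, driven by a spatially localized conservative noise which does not decay in time. Without any smallness condition on the noise or on the $L^2$ data, we show that the solution scatters almost surely, and that its global Strichartz norms, including the Keel--Tao endpoint, have sub-Gaussian tails. Fan, Xu and Zhao had obtained non-endpoint bounds and scattering for small noise in dimension three. We also treat the linear equation and, for $d\ge2$, the focusing equation below the ground state. The proof combines a maximum principle for the linear flow with an induction on mass.
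\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model and the main results}
This article concerns the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{snls}
i\partial_tu+\Delta u=\mu|u|^{4/d}u+\sum_{k\ge1}V_ku\circ\frac{dB_k}{dt},\qquad u(0)=u_0\in L^2(\R^d),
\end{equation}
where $d\ge1$ and $\mu=\pm1$. The $B_k$ are independent Brownian motions and $\circ$ is the Stratonovich product. The functions $V_k\in C^2(\R^d)$ are real, independent of time and not all zero, and they satisfy
\begin{equation}\label{hyp}
\sum_k\|V_k\|_*<\infty,\qquad \|V\|_*:=\sum_{|\gamma|\le2}\|\scal{x}^{6d}\partial^\gamma V\|_{L^\infty}.
\end{equation}
For instance, one may take a single Schwartz function of any size. With $W=(\sum_kV_k^2)^{1/2}$ and $F(u)=\mu|u|^{4/d}u$, the It\^o form of \eqref{snls} is
\begin{equation}\label{ito}
du=\big(i\Delta u-\tfrac12W^2u-iF(u)\big)dt-i\sum_kV_ku\,dB_k .
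\end{equation}

We call $(q,r)$ admissible if $2\le q,r<\infty$ and $\frac2q+\frac dr=\frac d2$. For $d\ge3$ this includes the endpoint $(2,\frac{2d}{d-2})$. In the defocusing case $\mu=1$ we put $m_*=\infty$. In the focusing case $\mu=-1$ we put $m_*=\|Q\|_2^2$ if $d\ge2$ and $m_*=\frac12\|Q\|_2^2$ if $d=1$, where $Q$ is the ground state of $\Delta Q+Q^{1+4/d}=Q$.

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $\|u_0\|_2^2\le m<m_*$. Then the solution of \eqref{ito} is almost surely global. For each admissible pair $(q,r)$ there is $c>0$, depending only on $d,q,m$ and $(V_k)$, such that for all $\lambda>0$
\begin{align}
\PP\big(\|u\|_{L^q_tL^r_x([0,\infty)\times\R^d)}>\lambda\big)&\le2e^{-c\lambda^q},\label{tail1}\\
\PP\big(\|\scal{x}^{-3d}u\|_{L^2_tH^{1/2}_x([0,\infty)\times\R^d)}>\lambda\big)&\le2e^{-c\lambda^2}.\label{tail2}
\end{align}
Moreover, there is a random $u^+\in L^2$ with $\|u^+\|_2=\|u_0\|_2$ such that
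\begin{equation}\label{scat}
\|u(t)-e^{it\Delta}u^+\|_2\to0\qquad(t\to\infty)
\end{equation}
almost surely and in $L^\rho_\omega$ for every $\rho<\infty$.
\end{theorem}

\begin{remark}
Fan, Xu and Zhao \cite{FXZ} treat $d=3$, $\mu=1$ and the noise $\eps Vu\circ dB$, with $\eps$ small in terms of $V$ and $\|u_0\|_2$. They prove scattering and bound certain moments, of order less than four, of the non-endpoint norms. They leave open both large noise and the endpoint $(2,6)$, also for the linear equation. Theorem~\ref{main} settles both questions, gives all moments, and holds in every dimension.
\end{remark}

\begin{remark}
For $\mu=-1$ and $d=1$ we do not reach the ground state mass. Our proof would do so if the deterministic Theorem~\ref{dodson} were available for odd data of mass less than $2\|Q\|_2^2$; see Section~\ref{sec:one}. In all cases the constant $c$ comes from compactness arguments and is not explicit.
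\end{remark}

The linear counterpart of Theorem~\ref{main} is also an ingredient of its proof. Let $p=2+\frac4d$.

\begin{theorem}\label{linear}
Assume \eqref{hyp}. Let $f\in L^2$, let $\Phi\in L^2_\omega L^{p'}_{t,x}$ be progressively measurable, and let $z=\cU[f,\Phi]$ be the solution of
\begin{equation}\label{lin}
dz=\big(i\Delta z-\tfrac12W^2z+\Phi\big)dt-i\sum_kV_kz\,dB_k,\qquad z(0)=f.
\end{equation}
Then, on $[0,\infty)\times\R^d$ and for every admissible $(q,r)$,
\begin{equation}\label{linest}
\|z\|_{L^2_\omega L^q_tL^r_x}+\|\scal{x}^{-3d}z\|_{L^2_\omega L^2_tH^{1/2}_x}\lesssim\|f\|_2+\|\Phi\|_{L^2_\omega L^{p'}_{t,x}}.
\end{equation}
If $\Phi=0$ and $\|f\|_2\le1$, then $z$ satisfies \eqref{tail1}--\eqref{scat}.
\end{theorem}

\subsection{Background and earlier work}
Without noise, global space-time bounds and scattering for \eqref{snls} are due to Dodson \cite{D3,D1,D2,Df}. The $L^2$ theory with multiplicative noise began with de Bouard and Debussche \cite{dBD}, in the subcritical case. Local solutions at the critical power were constructed in \cite{BRZ,Hor}. Global well-posedness of the defocusing critical equation was proved by Fan and Xu \cite{FX1} for $d=1$ and by Zhang \cite{Zh} for all $d$.

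Most long time results require the noise to die out. Herr, R\"ockner and Zhang \cite{HRZ} and Zhang \cite{Zh} obtain scattering when its total quadratic variation is finite. The recent work \cite{LXYZ} on jump noise makes a similar assumption. Fan and Zhao \cite{FZ} need only a factor $\scal{t}^{-\gamma}$, with any $\gamma>0$, in dimension three.

For noise that does not decay, the results known to us are perturbative. These are the linear decay estimate of \cite{FX2} and the theorems of \cite{FXZ}, which is the work closest to ours. The covariance of \eqref{lin} with $\Phi=0$ solves a Lindblad equation, and asymptotic completeness for such equations is proved in \cite{FFFS} when a Kato smoothness constant is small enough.

\subsection{A brief discussion of the method}
Following \cite{FZ,FXZ}, we view the It\^o correction as a damping, and we compare with Dodson's solutions on intervals where little mass is dissipated. We apply the Burkholder inequality directly in a space-time norm, as in \cite{BM,Hor}. This is what gives the endpoint.

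The main difficulty is that the martingale term returns exactly the mass that the damping removes, so that for large noise no bootstrap closes. Two arguments replace smallness. For the linear equation, local smoothing makes this exchange of mass compact, and a maximum principle shows that some mass must escape. For the nonlinear equation, the Markov property reduces the problem to finding \emph{one} scenario, of probability bounded below, in which the solution disperses. We build it by induction on mass, in the spirit of Bourgain's induction on energy \cite{Bou}, asking the noise to be quiet whenever the solution concentrates near the origin.

\subsection{Notation}
We write $S(t)=e^{it\Delta}$, $H(t)=e^{t(i\Delta-W^2/2)}$ for $t\ge0$, and
\[
\Gamma\Phi(t)=\int_0^tS(t-s)\Phi(s)\,ds,\qquad\Gamma_H\Phi(t)=\int_0^tH(t-s)\Phi(s)\,ds .
\]
Let $X(I)=L^p(I\times\R^d)$ and $X'(I)=L^{p'}(I\times\R^d)$. When no interval is indicated, norms are taken over $[0,\infty)$, or over the interval on which the function is being considered. H\"older's inequality gives
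\begin{equation}\label{holder}
\|F(u)-F(y)\|_{X'(I)}\lesssim\big(\|u\|_{X(I)}+\|y\|_{X(I)}\big)^{4/d}\|u-y\|_{X(I)} .
\end{equation}

The space $H^s_b$ has the norm $\|\scal{x}^bf\|_{H^s}$, and $L^2_b=H^0_b$. Recall that $\scal{\nabla}^a$ is an isomorphism from $H^s_b$ onto $H^{s-a}_b$. Set
\[
\cZ=H^{1/2}_{-3d},\qquad\cZ^*=H^{-1/2}_{3d},\qquad\|f\|_w=\|f\|_{H^{-1/2}_{-3d}}\le\|f\|_2 .
\]
The embeddings $H^{1/2}_1\subset L^2\subset H^{-1/2}_{-3d}$ are compact. By \eqref{hyp},
\begin{equation}\label{mult}
\|Wf\|_2^2\le\sum_k\|V_kf\|^2_{H^{1/2}_1}\lesssim\|f\|_\cZ^2,\qquad\|Wf\|_2^2\lesssim\|f\|_\cZ\|f\|_w .
\end{equation}
We denote by $\cY$ the family consisting of $L^\infty_tL^2_x$, $L^2_t\cZ$ and the admissible spaces $L^q_tL^r_x$. It contains $X$.

The multiplier $P_{\le\lambda}$ has symbol $\varphi(\xi/\lambda)$, where $0\le\varphi\le1$ is smooth, even, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We put $P_{>\lambda}=1-P_{\le\lambda}$. Implicit constants may depend on $d$, $(V_k)$ and the exponents. All processes are progressively measurable for a filtration satisfying the usual conditions.

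\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects known tools. Sections~\ref{sec:ovlin} and~\ref{sec:ovnl} reduce the bounds in Theorems~\ref{linear} and~\ref{main} to a list of propositions, which are proved in Sections~\ref{sec:damped}--\ref{sec:nl}. Scattering is proved in Section~\ref{sec:scat}. Two deterministic steps need a separate argument when $d=1$, and this is given in Section~\ref{sec:one}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strichartz and local smoothing estimates for $e^{it\Delta}$}
If each of $(q,r)$ and $(\tilde q,\tilde r)$ is admissible or equal to $(\infty,2)$, then by \cite{KT}
\[
\|S(t)f+\Gamma\Phi\|_{L^q_tL^r_x}\lesssim\|f\|_2+\|\Phi\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\]
In every dimension one has the local smoothing estimates \cite[Section 2]{KPV}
\begin{align}
\big\||\nabla|^{1/2}(S(t)f+\Gamma\Phi)\big\|_{L^2_tL^2_{-d}}&\lesssim\|f\|_2+\|\Phi\|_{X'},\label{ls1}\\
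\|\nabla\Gamma G\|_{L^2_tL^2_{-d}}&\lesssim\|G\|_{L^2_tL^2_d}.\label{ls2}
\end{align}
The term $\Gamma\Phi$ in \eqref{ls1} is obtained from the Christ--Kiselev lemma \cite{CK}, as $p'<2$. On a bounded interval $[0,T]$ these estimates imply
\begin{equation}\label{lsT}
\|S(t)f+\Gamma\Phi+\Gamma G\|_{L^\infty_tL^2_x\cap X\cap L^2_t\cZ}\lesssim_T\|f\|_2+\|\Phi\|_{X'}+\|G\|_{L^2_t\cZ^*}.
\end{equation}
Here $\Gamma G$ is bounded in $L^2_t\cZ$ by applying \eqref{ls2} to $\scal{\nabla}^{-1/2}G$, and in the other two norms by duality and \cite{CK}.

For $d\ge2$ and admissible $(q,r)$ we also have
\begin{equation}\label{kato}
\|S(t)f\|_{L^2_tL^2_{-d}}\lesssim\|f\|_2,\qquad\|\Gamma G\|_{L^q_tL^r_x}\lesssim\|G\|_{L^2_tL^2_d}.
\end{equation}
For $d\ge3$ this follows from the endpoint Strichartz estimate and H\"older's inequality. For $d=2$, polar coordinates in $\xi$ and Plancherel's theorem in $t$ give $\sup_x\|S(t)f(x)\|_{L^2_t}\lesssim\|f\|_2$. This yields the first bound, and the second follows from \cite{CK} since $q>2$.

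\subsection{The deterministic mass-critical equation}
We use the following result of Dodson \cite{D3,D1,D2,Df}; see also \cite{TVZ} for the formulation with a uniform bound.

\begin{theorem}\label{dodson}
Let $m<\infty$ if $\mu=1$, and $m<\|Q\|_2^2$ if $\mu=-1$. If $\|v_0\|_2^2\le m$, the solution of
\begin{equation}\label{nls}
v=S(t)v_0-i\Gamma F(v)
\end{equation}
is global, conserves mass, scatters in $L^2$, and satisfies $\|v\|_X\le K_0(m)$.
\end{theorem}

\subsection{The Burkholder inequality}
Let $Y$ be a separable Hilbert space, or $L^q_tL^r_x$ with $2\le q,r<\infty$. These spaces have martingale type 2. Hence, for $2\le\rho<\infty$ and $Y$-valued processes $\Xi_k$ (see \cite{Brz}),
\begin{equation}\label{bdg}
\Big\|\sum_k\int_0^\infty\Xi_k\,dB_k\Big\|_{L^\rho_\omega Y}\lesssim\Big\|\Big(\sum_k\int_0^\infty\|\Xi_k(s)\|_Y^2\,ds\Big)^{1/2}\Big\|_{L^\rho_\omega}.
\end{equation}

\subsection{Local theory and the Markov property}
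For $f\in L^2$, equation \eqref{ito} has a unique maximal mild solution $u=u^f$ on a random interval $[0,\tau^*)$. Its paths lie in $C_tL^2_x\cap X$ on compact subintervals, its mass is conserved, and
\begin{equation}\label{blow}
\|u\|_{X(0,\tau^*)}=\infty\quad\text{almost surely on }\{\tau^*<\infty\}.
\end{equation}
See \cite[Theorem 1.1]{Hor} and \cite{BRZ,Zh}. The solution is built by contraction, with $F$ cut off once the $X$ norm reaches a small constant, and is then restarted. Each step uses up a fixed amount of time or of $X$ norm, which gives \eqref{blow}. The construction is measurable in $f$, and by uniqueness $u$ has the strong Markov property. From now on $\|u\|_X$ means $\|u\|_{X(0,\tau^*)}$.

The next lemma is a form of Khas'minskii's classical argument. It applies equally when $F=0$.

\begin{lemma}\label{markov}
Let $a:L^2\to[0,\infty]$ be Borel, and suppose that $\Lambda(t)=\int_0^ta(u(s))ds$ is finite for $t<\tau^*$. If $\PP(\Lambda(\tau^*)\le K)\ge c$ for all data of mass at most $m$, then $\PP(\Lambda(\tau^*)>nK)\le(1-c)^n$ for all such data and all $n\in\mathbb N$.
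\end{lemma}

\begin{proof}
Let $\sigma_n=\inf\{t<\tau^*:\Lambda(t)>nK\}$. Then $\{\sigma_n<\infty\}=\{\Lambda(\tau^*)>nK\}$. On this event $\Lambda(\sigma_n)=nK$ and $\|u(\sigma_n)\|_2^2\le m$. The strong Markov property gives $\PP(\sigma_{n+1}<\infty)\le(1-c)\PP(\sigma_n<\infty)$.
\end{proof}

\section{Overview of the proof of Theorem \ref{linear}}\label{sec:ovlin}

Let $\LL$ be the Hilbert space of processes $\Psi=(\Psi_k)_{k\ge1}$ with $\|\Psi\|_\LL^2=\E\sum_k\int_0^\infty\|\Psi_k\|_2^2\,dt<\infty$. We write $Vz=(V_kz)_{k\ge1}$ and define
\[
\cM\Psi(t)=\sum_k\int_0^tH(t-s)\Psi_k(s)\,dB_k(s),\qquad\cK\Psi=-iV\cM\Psi .
\]
The mild form of \eqref{lin} is
\begin{equation}\label{mild}
z=z^0-i\cM(Vz),\qquad z^0=H(t)f+\Gamma_H\Phi .
\end{equation}
The damped flow satisfies the following bounds, which are proved in Section~\ref{sec:damped}.

\begin{proposition}\label{Hest}
For every $Y\in\cY$,
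\begin{align}
\|H(t)f+\Gamma_H\Phi\|_Y&\lesssim\|f\|_2+\|\Phi\|_{X'},\label{H1}\\
\|\cM\Psi\|_{L^2_\omega Y}&\lesssim\|\Psi\|_\LL.\label{H2}
\end{align}
Moreover, $S(-t)H(t)f$ converges in $L^2$ as $t\to\infty$, for every $f\in L^2$.
\end{proposition}

It remains to invert $1-\cK$. We start from the dissipation identity
\begin{equation}\label{diss}
\|H(T)f\|_2^2+\int_0^T\|WH(t)f\|_2^2\,dt=\|f\|_2^2 .
\end{equation}
For a bounded operator $A\ge0$ on $L^2$, define a bounded operator $\cT A\ge0$ by
\[
\scal{(\cT A)f,f}=\sum_k\int_0^\infty\scal{AV_kH(t)f,V_kH(t)f}\,dt .
\]
Maps of this kind appear in the theory of quantum dynamical semigroups \cite{CF}. By \eqref{diss}, $\cT I\le I$, where $I$ is the identity. The It\^o isometry and Fubini's theorem give
\[
\E\sum_k\int_0^\infty\scal{A(\cK\Psi)_k,(\cK\Psi)_k}\,dt=\E\sum_k\int_0^\infty\scal{(\cT A)\Psi_k,\Psi_k}\,dt .
\]
Therefore $\|\cK^n\|_{\LL\to\LL}^2\le\|\cT^nI\|\le1$. The key linear statement, proved in Section~\ref{sec:lin}, improves this borderline bound.

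\begin{proposition}\label{radius}
We have $\|\cT^nI\|\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}[Proof of the bounds in Theorem \ref{linear}, assuming Propositions \ref{Hest} and \ref{radius}]
Some power of $\cK$ has norm less than one, so $1-\cK$ is invertible on $\LL$. Let $\Psi=(1-\cK)^{-1}(-iVz^0)$ and $z=z^0+\cM\Psi$. Then $\Psi=-iVz$, so $z$ solves \eqref{mild}. Solutions with continuous $L^2$ paths are unique, also up to a stopping time, by localization and Gronwall's inequality. By \eqref{H2},
\begin{equation}\label{zz}
\|z-z^0\|_{L^2_\omega Y}\lesssim\|Wz^0\|_{L^2_\omega L^2_{t,x}},\qquad Y\in\cY .
\end{equation}
Now \eqref{linest} follows from \eqref{mult} and \eqref{H1}. When $\Phi=0$, the tail bounds follow from Chebyshev's inequality and Lemma~\ref{markov} with $c=\frac12$.
\end{proof}

We record a consequence of uniqueness. If $u$ solves \eqref{ito} and $\sigma\le\tau^*$ is a stopping time with $\E\|u\|_{X(0,\sigma)}^{2(p-1)}<\infty$, then
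\begin{equation}\label{repr}
u=\cU[u_0,-i\one_{[0,\sigma)}F(u)]\quad\text{on }[0,\sigma).
\end{equation}
In particular, almost surely $u\in L^2(0,t;\cZ)$ for all $t<\tau^*$.

\section{Overview of the proof of Theorem \ref{main}}\label{sec:ovnl}

\subsection{The strategy}
As long as $\|u(t)\|_w$ stays small, the martingale term is small in $X$ (it need not be small in $L^2_x$), and $u$ follows the deterministic damped equation. Suppose that $\|u(t)\|_w$ reaches a threshold $\delta$. With positive probability the noise is then almost absent for a long time, and during that time a fixed amount of mass turns into an outgoing wave. This wave has little effect on the later $X$ norm, so we are left with a problem of smaller mass. The threshold $\delta$ is fixed before the induction starts, and so finitely many steps suffice.

\subsection{The main technical statements}
Fix $m<m_*$. We regard $g$ as outgoing when the seminorm
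\[
[g]=\|H(t)g\|_X+\|WH(t)g\|_{L^2_{t,x}}
\]
is small. By \eqref{H1} and \eqref{zz},
\begin{equation}\label{semi}
\|\cU[g,0]\|_{L^2_\omega X}\lesssim[g]\lesssim\|g\|_2 .
\end{equation}
In the first three statements below, $u$ and $v$ solve \eqref{ito} and \eqref{nls} with the same datum $u_0$, and the constants are uniform over $\|u_0\|_2^2\le m$.

\begin{proposition}\label{before}
There are $\delta>0$ and $K_*<\infty$, depending only on $m$, with the following property. There is a stopping time $\tau\le\tau^*$ such that $\|u\|_{X(0,\tau)}\le K_*$ and
\[
\PP(\tau=\infty)+\PP\big(\tau<\tau^*,\ \|u(\tau)\|_w\ge\delta\big)\ge\tfrac12 .
\]
\end{proposition}

\begin{proposition}\label{quiet}
For $T,\eps>0$ there is $c>0$ such that, with probability at least $c$, we have $\tau^*>T$ and $\|u-v\|_{X(0,T)}+\sup_{t\le T}\|u(t)-v(t)\|_2\le\eps$.
\end{proposition}

\begin{proposition}\label{release}
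For $\delta,\eta>0$ there is $T_*<\infty$ with the following property. If $\|u_0\|_w\ge\delta$, then there are $T\le T_*$ and $g\in L^2$ such that
\[
[g]\le\eta,\qquad\|v(T)-g\|_2^2\le\|u_0\|_2^2-\delta^2/2 .
\]
\end{proposition}

\begin{proposition}\label{harmless}
For $K,c>0$ there is $\eta>0$ such that, for $f,g\in L^2$, the conditions $\PP(\|u^f\|_X\le K)\ge c$ and $[g]\le2\eta$ imply $\PP(\|u^{f+g}\|_X\le K+1)\ge c/2$.
\end{proposition}

\subsection{Proof of \eqref{tail1} and \eqref{tail2}, assuming Propositions \ref{before}--\ref{harmless}}
Call $m'\in[0,m]$ \emph{good} if there are $K,c>0$ such that $\PP(\|u^f\|_X\le K)\ge c$ whenever $\|f\|_2^2\le m'$. Clearly $0$ is good. Take $\delta$ and $K_*$ from Proposition~\ref{before}. Suppose that $m'$ is good, with constants $K,c$. We show that $m''=\min(m'+\delta^2/2,m)$ is good.

Take $\eta$ from Proposition~\ref{harmless}, and then $T_*$ from Proposition~\ref{release}. Choose $\eps\le1$ so that $\|h\|_2\le\eps$ implies $[h]\le\eta$. Let $c_1$ be the constant given by Proposition~\ref{quiet} for $T_*$ and $\eps$.

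First suppose that $\|u_0\|_2^2\le m''$ and $\|u_0\|_w\ge\delta$. Let $T,g$ be given by Proposition~\ref{release}, and put $f=v(T)-g$. Then $\|f\|_2^2\le m'$. On an event of probability at least $c_1$, determined by the noise up to time $T$, we have $\tau^*>T$ and
\[
\|u\|_{X(0,T)}\le K_0(m)+1,\qquad[u(T)-f]\le[g]+[u(T)-v(T)]\le2\eta .
\]
The Markov property at time $T$ and Proposition~\ref{harmless} give
\begin{equation}\label{conc}
\PP\big(\|u\|_X\le K_0(m)+K+2\big)\ge c_1c/2 .
\end{equation}

For a general datum of mass at most $m''$, apply the strong Markov property at the time $\tau$ of Proposition~\ref{before}, and use \eqref{conc} when $\|u(\tau)\|_w\ge\delta$. This gives
\[
\PP\big(\|u\|_X\le K_*+K_0(m)+K+2\big)\ge c_1c/4 .
\]
Thus $m''$ is good, and after finitely many steps $m$ is good.

Lemma~\ref{markov} with $a(f)=\|f\|_p^p$ now shows that every moment of $\|u\|_X$ is bounded uniformly over $\|u_0\|_2^2\le m$. In particular $\tau^*=\infty$ almost surely, by \eqref{blow}. By \eqref{repr} and \eqref{linest}, the second moments of $\|u\|_{L^q_tL^r_x}$ and $\|u\|_{L^2_t\cZ}$ are uniformly bounded as well. Chebyshev's inequality and Lemma~\ref{markov}, with $c=\frac12$ and $a(f)=\|f\|_r^q$ or $a(f)=\|f\|_\cZ^2$, give \eqref{tail1} and \eqref{tail2}.\qed

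\section{Properties of the damped model and stability}\label{sec:damped}

\subsection{Proof of Proposition \ref{Hest}}
We begin with the inequality
\begin{equation}\label{poinc}
\|g\|_{H^1_{-3d}}\lesssim\|\nabla g\|_{L^2_{-d}}+\|Wg\|_2 .
\end{equation}
Let $R\ge1$ be so large that $W\not\equiv0$ on $\{|x|<R\}$, and let $g_R$ be the mean of $g$ on this ball. Poincar\'e's inequality gives $\|g-g_R\|_{L^2(|x|<R)}\lesssim R^{1+d}\|\nabla g\|_{L^2_{-d}}$. Also $|g_R|\lesssim\|Wg\|_2+\|g-g_R\|_{L^2(|x|<R)}$, uniformly for large $R$. Hence $\|g\|_{L^2(|x|<R)}$ is at most $CR^{1+3d/2}$ times the right side of \eqref{poinc}. Since $3d>1+3d/2$, summing over dyadic $R$ proves \eqref{poinc}.

Let $v=H(t)f+\Gamma_H\Phi$. We work on $[0,T]$, where all the norms below are finite, and all constants will be independent of $T$. Put $b=\|f\|_2+\|\Phi\|_{X'}$ and $D=\|Wv\|_{L^2_{t,x}}$. We have
\[
v=v^0-\tfrac12\Gamma(W^2v),\qquad v^0=S(t)f+\Gamma\Phi,\qquad\|W^2v\|_{L^2_tL^2_d}\lesssim D .
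\]
Split $v=v_1+v_2$ with $v_2=P_{>1}v^0$. The multipliers $\scal{\nabla}^{1/2}|\nabla|^{-1/2}P_{>1}$ and $\nabla|\nabla|^{-1/2}P_{\le1}$ are bounded on $L^2$ and on $L^{p'}$. So \eqref{ls1} and \eqref{ls2} give
\[
\|v_2\|_{L^2_t\cZ}\lesssim b,\qquad\|\nabla v_1\|_{L^2_tL^2_{-d}}\lesssim b+D .
\]
The first bound implies $\|Wv_1\|_{L^2_{t,x}}\lesssim b+D$. Applying \eqref{poinc} to $v_1$, we obtain
\begin{equation}\label{Zbound}
\|v\|_{L^2_t\cZ}\lesssim b+D .
\end{equation}
For admissible $(q,r)$ we also have
\begin{equation}\label{Sbound}
\|v\|_{L^q_tL^r_x}\lesssim b+D .
\end{equation}
This follows from \eqref{kato} if $d\ge2$, and from \eqref{Zbound} and Lemma~\ref{reflect} below if $d=1$. Finally, the mass identity reads
\[
\|v(t)\|_2^2+\int_0^t\|Wv\|_2^2\,ds=\|f\|_2^2+2\operatorname{Re}\int_0^t\scal{\Phi,v}\,ds\lesssim b^2+b(b+D).
\]
Thus $D\lesssim b$, and \eqref{H1} follows.

For $Y\ne L^\infty_tL^2_x$, we get \eqref{H2} by applying \eqref{bdg} to the functions $\Xi_k(s):t\mapsto\one_{t>s}H(t-s)\Psi_k(s)$. Indeed, $\|\Xi_k(s)\|_Y\lesssim\|\Psi_k(s)\|_2$ by \eqref{H1}. For $Y=L^\infty_tL^2_x$, \eqref{H2} is the maximal inequality for stochastic convolutions with a contraction semigroup \cite[Chapter 6]{DZ}.

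If $d\ge2$, then $S(-t)H(t)f=f-\frac12\int_0^tS(-s)W^2H(s)f\,ds$ converges, by \eqref{diss} and the dual of the first bound in \eqref{kato}. For $d=1$ the convergence is part of Lemma~\ref{reflect}.\qed

\subsection{Outgoing waves}
\begin{lemma}\label{out}
For every $f\in L^2$, $[S(T)f]\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{H1} and density we may assume $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. Non-stationary phase and the decay of $W$ then give $\|WS(t)f\|_2\lesssim_f\scal{t}^{-2}$. Apply the identity
\[
H(t)g=S(t)g-\tfrac12\int_0^tH(t-s)W^2S(s)g\,ds
\]
with $g=S(T)f$. Minkowski's inequality and \eqref{H1} yield
\[
[S(T)f]\lesssim\|S(t)f\|_{X(T,\infty)}+\|WS(t)f\|_{(L^1\cap L^2)(T,\infty;L^2)}\to0.\qedhere
\]
\end{proof}

\subsection{Stability}
Let $\cD$ be one of the operators $\Gamma$, $\Gamma_H$ and $\cU[0,\cdot\,]$. Each is bounded from $L^2_\omega X'$ to $L^2_\omega X$, and the values of $\cD\Phi$ before a stopping time depend only on those of $\Phi$ before that time. The third case relies on \eqref{linest}, and is used only for Proposition~\ref{harmless}.

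\begin{lemma}\label{stab}
For $K>0$ and $0<\eps<1$ there is $\kappa>0$ with the following property. Let $\tau$ be a stopping time, and let $u,y,e$ be processes on $[0,\tau)$ with $u\in X(0,t)$ for $t<\tau$. Suppose that
\[
u-y=e-i\cD\big(F(u)-F(y)\big),\qquad\|y\|_{X(0,\tau)}\le K\ \text{a.s.},\qquad\|e\|_{L^2_\omega X(0,\tau)}\le\kappa,
\]
where the equation holds up to each stopping time at which the $X$ norm of $u$ is bounded. Then $\PP(\|u-y\|_{X(0,\tau)}>\eps)\le\eps$.

In particular, if $\cD$ is $\Gamma$ or $\Gamma_H$ and nothing is random, then $\|u-y\|_{X(0,\tau)}\le\eps$.
\end{lemma}

\begin{proof}
Let $0<\theta\le\eps$. Let $\sigma$ be the first time at which $\|u-y\|_{X(0,t)}=\theta$, or $\tau$ if there is none. Let $\tau_j$ be the first time before $\sigma$ at which $\|y\|^p_{X(0,t)}=j\theta^p$, or $\sigma$ if there is none. Then $\tau_0=0$, and $\tau_n=\sigma$ for any integer $n>(K/\theta)^p$. By \eqref{holder}, the finite numbers $a_j=\|u-y\|_{L^2_\omega X(0,\tau_j)}$ satisfy
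\[
a_{j+1}\le\kappa+C(K+1)^{4/d}a_j+C\theta^{4/d}a_{j+1}.
\]
Fix $\theta$ with $C\theta^{4/d}\le\frac12$. Then $a_n\le C(K,\theta)\kappa$. Hence $\PP(\|u-y\|_{X(0,\sigma)}\ge\theta)\le\eps$ for small $\kappa$. Outside this event $\sigma=\tau$.
\end{proof}

\subsection{The damped nonlinear equation}
Consider the deterministic equation
\begin{equation}\label{dnls}
v=H(t)v_0-i\Gamma_HF(v).
\end{equation}
It has the usual local theory, with the blow-up criterion in $X$, and its solutions satisfy $\|v(t)\|_2^2+\int_0^t\|Wv\|_2^2\,ds=\|v_0\|_2^2$. For $d=3$ and $\mu=1$ the next result is contained in \cite{FZ}.

\begin{proposition}\label{damped}
If $\|v_0\|_2^2\le m<m_*$, the solution of \eqref{dnls} is global and $\|v\|_X\le K_1(m)$.
\end{proposition}

It rests on the following lemma.

\begin{lemma}\label{smalldiss}
For $m<m_*$ there is $K_2(m)$ with the following property. Let $v_n$ solve \eqref{dnls} on $[0,T_n]$, with mass at most $m$. If $\sup_n\|v_n\|_X<\infty$ and $\|Wv_n\|_{L^2_{t,x}}\to0$, then $\limsup_n\|v_n\|_X\le K_2(m)$.
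\end{lemma}

\begin{proof}[Proof for $d\ge2$]
By \eqref{kato}, $v_n$ solves \eqref{nls} up to the error $-\frac12\Gamma(W^2v_n)$, which tends to $0$ in $X$. Theorem~\ref{dodson} and Lemma~\ref{stab} give the claim with $K_2=K_0$. The case $d=1$ is treated in Section~\ref{sec:one}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{damped}]
There is $\eta=\eta(m)>0$ such that $\|v\|_{X(I)}\le K_2+1$ whenever $\|Wv\|_{L^2(I\times\R^d)}\le\eta$. Otherwise, after translating and shortening the intervals, we would obtain a sequence as in Lemma~\ref{smalldiss} with $\|v_n\|_X=K_2+1$. By the mass identity, the lifespan of $v$ is a union of at most $1+m/\eta^2$ such intervals.
\end{proof}

\section{Main estimate for the linear model: proof of Proposition \ref{radius}}\label{sec:lin}

By \eqref{mult} and \eqref{H1}, there is $C_0$ such that
\begin{equation}\label{cpt}
\sum_k\int_0^\infty\|V_kH(t)f\|^2_{H^{1/2}_1}\,dt\le C_0\|f\|_2^2 .
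\end{equation}

\subsection*{Step 1: convergence in norm}
The map $\cT$ preserves order and $\cT I\le I$. So the operators $A_n=\cT^nI$ decrease, and converge strongly to some $A\ge0$. By dominated convergence, $\cT A=A$. By \eqref{cpt},
\[
\|A_{n+1}-A\|=\|\cT(A_n-A)\|\le C_0\sup\big\{\scal{(A_n-A)g,g}:\|g\|_{H^{1/2}_1}\le1\big\}.
\]
The right side tends to $0$, since strong convergence is uniform on compact subsets of $L^2$. It remains to prove that $A=0$. Suppose that $a=\|A\|>0$, and let $\cE=\ker(a-A)$. Note that $g\in\cE$ if and only if $\scal{Ag,g}=a\|g\|_2^2$.

\subsection*{Step 2: the maximum is attained}
Suppose that $\cE=\{0\}$. The set of $g$ with $\|g\|_2=1$ and $\|g\|^2_{H^{1/2}_1}\le2C_0$ is compact in $L^2$. Hence $\scal{(a-A)g,g}\ge c$ on this set, for some $0<c\le a$. By homogeneity and $a-A\ge0$,
\[
\scal{(a-A)g,g}\ge c\Big(\|g\|_2^2-\frac1{2C_0}\|g\|^2_{H^{1/2}_1}\Big)\qquad\text{for all }g\in H^{1/2}_1 .
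\]
Take $g=V_kH(t)f$ with $\|f\|_2=1$, sum in $k$ and integrate in $t$. By \eqref{diss} and \eqref{cpt},
\[
\scal{Af,f}=\scal{(\cT A)f,f}\le(a-c)\int_0^\infty\|WH(t)f\|_2^2\,dt+\frac c2\le a-\frac c2 .
\]
This contradicts $\|A\|=a$. So $\cE\ne\{0\}$.

\subsection*{Step 3: invariance of $\cE$}
For $f\in\cE$,
\[
a\|f\|_2^2=\sum_k\int_0^\infty\scal{AV_kH(t)f,V_kH(t)f}\,dt\le a\int_0^\infty\|WH(t)f\|_2^2\,dt\le a\|f\|_2^2 .
\]
Both inequalities are therefore equalities. From the first, and continuity in $t$, we get $V_kH(t)f\in\cE$ for all $k$ and all $t\ge0$. The second says that
\begin{equation}\label{absorb}
\int_0^\infty\|WH(t)f\|_2^2\,dt=\|f\|_2^2\qquad(f\in\cE).
\end{equation}
Using $A=\cT A$ again, together with \eqref{absorb} and \eqref{diss}, we find
\[
\scal{AH(s)f,H(s)f}=a\int_s^\infty\|WH(t)f\|_2^2\,dt=a\|H(s)f\|_2^2 .
\]
So the closed subspace $\cE$ is invariant under $H(s)$, under each $V_k$, and hence under $W^2$. The generator of $S$ is that of $H$ plus the bounded operator $\frac12W^2$. The Dyson series then shows that $S(T)\cE\subset\cE$ for $T\ge0$.

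\subsection*{Step 4: conclusion}
Take $0\ne f\in\cE$. By Step 3, \eqref{absorb} applies to $S(T)f$, so $[S(T)f]\ge\|f\|_2$ for all $T\ge0$. This contradicts Lemma~\ref{out}.\qed

\section{Main estimates for the nonlinear model}\label{sec:nl}

\subsection{Proof of Proposition \ref{before}}
We first show that a stochastic convolution is small in $X$ when its source is spread out in time.

\begin{lemma}\label{gain}
For each $\eps>0$ there is $C_\eps$ such that every process $z$ satisfies
\[
\|\cM(Vz)\|_{L^p_\omega X}\le\eps\|z\|_{L^p_\omega L^2_t\cZ}+C_\eps\|Wz\|_{L^p_\omega L^p_tL^2_x}.
\]
\end{lemma}

\begin{proof}
Write $\cM=\cM_{\rm far}+\cM_{\rm near}$, according to whether $t-s>R$ or $t-s\le R$. By \eqref{H1} and the compactness of $H^{1/2}_1\subset L^2$,
\[
\gamma(R)=\sup\big\{\|H(t)g\|_{X(R,\infty)}:\|g\|_{H^{1/2}_1}\le1\big\}\to0\qquad(R\to\infty).
\]
By \eqref{bdg} and \eqref{mult}, $\|\cM_{\rm far}(Vz)\|_{L^p_\omega X}\lesssim\gamma(R)\|z\|_{L^p_\omega L^2_t\cZ}$. We fix $R$ large in terms of $\eps$. For each integer $n\ge0$, \eqref{bdg} in $X(n,n+1)$ and \eqref{H1} give
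\begin{align*}
\E\|\cM_{\rm near}(Vz)\|^p_{X(n,n+1)}&\lesssim\E\Big(\int_{(n-R)_+}^{n+1}\|Wz\|_2^2\,ds\Big)^{p/2}\\
&\lesssim_R\E\int_{(n-R)_+}^{n+1}\|Wz\|_2^p\,ds .
\end{align*}
Summing over $n$ completes the proof.
\end{proof}

Let $K_1=K_1(m)$ be as in Proposition~\ref{damped}, and put $K_*=K_1+2$. For $L,\delta>0$ to be chosen, let $\tau$ be the first time $t<\tau^*$ at which one of the conditions
\begin{equation}\label{three}
\|u(t)\|_w\ge\delta,\qquad\|u\|_{X(0,t)}\ge K_*,\qquad\|u\|_{L^2(0,t;\cZ)}\ge L
\end{equation}
holds. If there is no such time, then $\tau^*=\infty$ by \eqref{blow}, and we put $\tau=\infty$.

By \eqref{repr} and \eqref{linest}, $\E\|u\|^2_{L^2(0,\tau;\cZ)}\lesssim m+K_*^{2(p-1)}$, uniformly in $L$ and $\delta$. We fix $L=L(m)$ so that
\begin{equation}\label{bad1}
\PP\big(\|u\|_{L^2(0,\tau;\cZ)}\ge L\big)\le\tfrac14 .
\end{equation}

For $t<\tau$, \eqref{mult} and mass conservation give
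\[
\|Wu(t)\|_2\lesssim\min\big(\|u(t)\|_\cZ,\ (\delta\|u(t)\|_\cZ)^{1/2},\ m^{1/2}\big).
\]
It follows that $\|Wu(t)\|_2^p\lesssim_m\delta^{\nu}\|u(t)\|_\cZ^2$, with $\nu=\min(p-2,2)>0$. By Lemma~\ref{gain}, the process $e=-i\cM(\one_{[0,\tau)}Vu)$ satisfies
\[
\|e\|_{L^p_\omega X}\le\eps L+C_{\eps,m}(\delta^\nu L^2)^{1/p}.
\]
Let $\kappa$ be the constant of Lemma~\ref{stab} for $\cD=\Gamma_H$, the bound $K_1$ and the accuracy $\frac12$. Choosing first $\eps$ and then $\delta$ small, depending only on $m$, we obtain
\begin{equation}\label{bad2}
\PP(\|e\|_X>\kappa)\le\tfrac14 .
\end{equation}

On $[0,\tau)$ we have $u=H(t)u_0-i\Gamma_HF(u)+e$. Fix a path outside the events in \eqref{bad1} and \eqref{bad2}, and compare $u$ with the solution of \eqref{dnls} with datum $u_0$. The deterministic case of Lemma~\ref{stab} gives $\|u\|_{X(0,\tau)}\le K_1+\frac12$. So if $\tau<\infty$, only the first condition in \eqref{three} can hold at time $\tau$.\qed

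\subsection{Proof of Proposition \ref{quiet}}
This is a version, uniform in the data, of one part of Zhang's support theorem \cite{Zh}. We use the rescaling transformation of \cite{BRZ}. Let $\Theta(t)=\sum_kV_kB_k(t)$ and $y=e^{i\Theta}u$. It\^o's product rule gives, pathwise on $[0,\tau^*)$,
\[
\partial_ty=i\Delta y-iF(y)+G,\qquad G=2\nabla\Theta\cdot\nabla y+(\Delta\Theta-i|\nabla\Theta|^2)y .
\]
For $0<\beta\le1$, consider the event
\[
\Omega_\beta=\Big\{\sum_k\|V_k\|_*\sup_{t\le T}|B_k(t)|\le\beta\Big\}.
\]
It does not depend on $u_0$, and it has positive probability. Indeed, for large $n$ the sum over $k>n$ is at most $\beta/2$ with probability at least $\frac12$, by \eqref{hyp} and Markov's inequality. The sum over $k\le n$ is independent of it, and is at most $\beta/2$ with positive probability.

Fix a path in $\Omega_\beta$. Bounded Lipschitz functions are multipliers on $H^{\pm1/2}$. Hence $\|G(t)\|_{\cZ^*}\lesssim\beta\|y(t)\|_\cZ$ for $t\le T$. For the same reason, and by the remark after \eqref{repr}, $y\in L^2(0,t;\cZ)$ for $t<\min(T,\tau^*)$.

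Let $T_1$ be the supremum of those $t<\min(T,\tau^*)$ for which $\|y\|_{X(0,t)}\le K_0(m)+2$. By \eqref{lsT}, for $t<T_1$,
\[
\|y\|_{L^2(0,t;\cZ)}\le C_{m,T}+C_T\beta\|y\|_{L^2(0,t;\cZ)} .
\]
For small $\beta$ the last term can be absorbed. Using \eqref{lsT} again, we see that $\Gamma G=O_{m,T}(\beta)$ in $X\cap L^\infty_tL^2_x$ on $[0,T_1)$. Theorem~\ref{dodson} and Lemma~\ref{stab} now show that $\|y-v\|_{X(0,T_1)}\to0$ as $\beta\to0$, uniformly in the path and the datum.

In particular, $\|u\|_{X(0,T_1)}=\|y\|_{X(0,T_1)}\le K_0(m)+1$ for small $\beta$. By continuity and \eqref{blow}, $T_1=T<\tau^*$. The Strichartz estimate and \eqref{holder} then give $\sup_{t\le T}\|y(t)-v(t)\|_2\to0$, again uniformly. Since $|u-y|\le\beta|y|$, the proposition holds with $c=\PP(\Omega_\beta)$ for small enough $\beta$.\qed

\subsection{Proof of Proposition \ref{release}}
Suppose that the claim fails. Then there are data $\phi_n$, with $\|\phi_n\|_2^2\le m$ and $\|\phi_n\|_w\ge\delta$, for which no $T\le n$ works. Passing to a subsequence, $\phi_n\rightharpoonup\phi$ in $L^2$. By compactness, $\|\phi\|_2\ge\|\phi\|_w\ge\delta$. Let $v_n$ and $v$ solve \eqref{nls} with data $\phi_n$ and $\phi$. Since $v$ scatters, Lemma~\ref{out} and \eqref{semi} provide $T$ such that $g=v(T)$ satisfies $[g]\le\eta$.

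We check by a standard argument that $v_n(T)\rightharpoonup g$ along a subsequence. By Theorem~\ref{dodson} and \eqref{lsT}, $v_n$ is bounded in $L^\infty_tL^2_x\cap X\cap L^2_t\cZ$ on $[0,T]$. By the equation, $\partial_tv_n$ is bounded in $L^{p'}(0,T;H^{-2})$. The Aubin--Lions lemma gives a subsequence which converges in $L^2_{\rm loc}$ and almost everywhere to some $\tilde v\in X$. Then $F(v_n)\rightharpoonup F(\tilde v)$ in $X'$. So for every $t\le T$,
\[
v_n(t)\rightharpoonup S(t)\phi-i\Gamma F(\tilde v)(t)\quad\text{in }L^2 .
\]
Thus $\tilde v$ solves \eqref{nls} with datum $\phi$, and $\tilde v=v$ by uniqueness.

Weak convergence and conservation of mass now give
\[
\|v_n(T)-g\|_2^2=\|\phi_n\|_2^2-\|\phi\|_2^2+o(1)\le\|\phi_n\|_2^2-\delta^2+o(1).
\]
So $T$ and $g$ work for all large $n$ in the subsequence, which is a contradiction.\qed

\subsection{Proof of Proposition \ref{harmless}}
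Let $y=u^f$ and $u=u^{f+g}$. Let $\tau$ be the minimum of the lifespan of $u$ and the first time at which $\|y\|_{X(0,t)}=K+1$. By \eqref{blow}, $y$ exists on $[0,\tau)$. By \eqref{repr}, the equation of Lemma~\ref{stab} holds with $\cD=\cU[0,\cdot\,]$ and $e=\cU[g,0]$. By \eqref{semi}, $\|e\|_{L^2_\omega X}\lesssim\eta$. For small $\eta$ we conclude that $\PP(\|u-y\|_{X(0,\tau)}>1)\le c/2$. On the event $\{\|y\|_X\le K\}$, the time $\tau$ is the lifespan of $u$, and the claim follows.\qed

\section{Scattering}\label{sec:scat}

For $t\ge T$, Duhamel's formula gives $u(t)=H(t-T)u(T)+e_T(t)$, where
\[
e_T=-i\Gamma_H\big(\one_{[T,\infty)}F(u)\big)-i\cM\big(\one_{[T,\infty)}Vu\big).
\]
By Proposition~\ref{Hest}, the bounds \eqref{tail1} and \eqref{tail2}, and dominated convergence,
\[
\E\sup_{t\ge T}\|e_T(t)\|_2^2\lesssim\E\|u\|_{X(T,\infty)}^{2(p-1)}+\E\|u\|^2_{L^2(T,\infty;\cZ)}\to0\qquad(T\to\infty).
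\]
By the last assertion of Proposition~\ref{Hest}, $S(-t)H(t-T)u(T)$ converges for each path. Hence, almost surely and for every integer $T$,
\[
\limsup_{t,t'\to\infty}\|S(-t)u(t)-S(-t')u(t')\|_2\le2\sup_{t\ge T}\|e_T(t)\|_2 .
\]
The left side therefore vanishes almost surely, and $u^+=\lim_{t\to\infty}S(-t)u(t)$ exists. Conservation of mass gives $\|u^+\|_2=\|u_0\|_2$, and bounded convergence gives the convergence in $L^\rho_\omega$. The same proof applies when $F=0$. This completes the proofs of Theorems~\ref{main} and~\ref{linear} for $d\ge2$.

\section{Covering dimension one}\label{sec:one}

In this section $d=1$, so that $X=L^6_{t,x}$ and $X'=L^{6/5}_{t,x}$. The estimates \eqref{kato} fail at low frequencies. Slow waves are reflected by the damping, and we treat them by odd extension. The whole section is deterministic.

\subsection{Some estimates for the free flow}
For $y\in C_tL^2_x$, let
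\[
\|y\|_\cV=\sup_t\|y(t)\|_2+\sup_{t_0<\dots<t_n}\Big(\sum_j\|S(-t_{j+1})y(t_{j+1})-S(-t_j)y(t_j)\|_2^2\Big)^{1/2}.
\]
We use the following transference principle. A linear or bilinear $L^q_tL^r_x$ estimate for free waves with $q>2$ remains true when the free waves are replaced by arbitrary $y$, and the $L^2$ norms of the data by $\|y\|_\cV$. This follows from the embedding $V^2\subset U^q$ and the atomic structure of $U^q$; see \cite[Section 2]{HHK}. It gives, for admissible $(q,r)$ and $\lambda_2\ge8\lambda_1$,
\begin{align}
\|y\|_{L^q_tL^r_x}&\lesssim\|y\|_\cV,\label{trans}\\
\|P_{>\lambda_2}y\cdot P_{\le\lambda_1}z\|_{L^3_{t,x}}&\lesssim(\lambda_1/\lambda_2)^{1/4}\|y\|_\cV\|z\|_\cV.\label{bilin}
\end{align}
To check \eqref{bilin} for free waves of unit mass, note that the product is $O(\lambda_2^{-1/2})$ in $L^2_{t,x}$, by Plancherel's theorem and the substitution $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^2+\xi_2^2)$. It is $O(\lambda_1^{1/2})$ in $L^6_{t,x}$, by the Strichartz and Bernstein inequalities. Now interpolate.

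Let $0<\lambda\le1$. By \eqref{ls1}, $\|P_{>\lambda}S(t)f\|_{L^2_tL^2_{-1}}\lesssim\lambda^{-1/2}\|f\|_2$. If $f$ is odd about $x_0=\pm1$, then $P_{\le\lambda}S(t)f$ vanishes at $x_0$. Every $g$ that vanishes at $x_0$ satisfies $\|g\|_{H^1_{-3}}\lesssim\|g'\|_{L^2_{-1}}$. So for such $f$, \eqref{ls1} also gives
\[
\|P_{\le\lambda}S(t)f\|_{L^2_t\cZ}\lesssim\lambda^{1/2}\|f\|_2,\qquad\|S(t)f\|_{L^2_t\cZ}\lesssim\|f\|_2 .
\]
We dualize these bounds and the Strichartz estimate on each interval of a partition, and sum the squares. The result is
\begin{equation}\label{V1}
\|\Gamma\Phi\|_\cV\lesssim\|\Phi\|_{X'},\qquad\|\Gamma P_{>\lambda}G\|_\cV\lesssim\lambda^{-1/2}\|G\|_{L^2_tL^2_1},
\end{equation}
and, when $G$ is odd about $x_0$,
\begin{equation}\label{V2}
\|\Gamma G\|_\cV\lesssim\|G\|_{L^2_t\cZ^*},\qquad\|\Gamma P_{\le\lambda}G\|_\cV\lesssim\lambda^{1/2}\|G\|_{L^2_t\cZ^*}.
\end{equation}
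The first bound in \eqref{V1} also holds for the adjoint $\Gamma^*$.

\subsection{Odd extension}
Choose smooth functions $\chi_\pm\ge0$ with $\chi_++\chi_-=1$ and $\chi_\pm(x)=0$ for $\pm x\le-\frac12$. Let $J_+=(-1,\infty)$, $J_-=(-\infty,1)$ and $O_\pm g(x)=g(x)-g(\mp2-x)$. Given $v$, put $v_\pm=O_\pm(\chi_\pm v)$. Then $v_\pm$ is odd about $\mp1$, and
\begin{equation}\label{glue}
v=\one_{J_+}v_++\one_{J_-}v_-,\qquad\|v_\pm\|_2^2\le2\|v\|_2^2 .
\end{equation}

\begin{lemma}\label{reflect}
Let $v=H(t)f+\Gamma_H\Phi$ on $[0,T)$, $T\le\infty$. Then, for admissible $(q,r)$ and uniformly in $T$,
\[
\|v\|_{L^q_tL^r_x}\lesssim\|v_+\|_\cV+\|v_-\|_\cV\lesssim\|f\|_2+\|\Phi\|_{X'}+\|v\|_{L^2_t\cZ}.
\]
If $T=\infty$ and the right side is finite, then $S(-t)v(t)$ converges in $L^2$.
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation}\label{vpm}
\begin{aligned}
\partial_tv_\pm&=i\partial_x^2v_\pm+O_\pm(\chi_\pm\Phi)+G_\pm,\\
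G_\pm&=-O_\pm\big(\tfrac12\chi_\pm W^2v+2i\chi_\pm'\partial_xv+i\chi_\pm''v\big).
\end{aligned}
\end{equation}
Here $G_\pm$ is odd about $\mp1$ and $\|G_\pm\|_{\cZ^*}\lesssim\|v\|_\cZ$. The estimates follow from \eqref{trans} and \eqref{V1}--\eqref{glue}.

A function of bounded 2-variation has a limit, so $S(-t)v_\pm(t)$ converges. By the usual large time asymptotics of $S(t)$, the operator $S(-t)\one_{J_\pm}S(t)$ converges strongly to the Fourier projection onto $\{\pm\xi>0\}$. The last claim now follows from \eqref{glue}.
\end{proof}

\subsection{Proof of Lemma \ref{smalldiss} for $d=1$}
We drop the index $n$ and work on $[0,T_n]$. The symbols $O(1)$ and $o(1)$ refer to $n\to\infty$, and for functions they are meant in $X$ unless we say otherwise. Choose $\eta=\eta_n>0$ with $\|Wv\|_{L^2_{t,x}}\le\eta\to0$. By \eqref{H1} and Lemma~\ref{reflect}, with $\Phi=-iF(v)$,
\begin{equation}\label{apriori}
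\|v\|_{L^2_t\cZ}+\|v_\pm\|_\cV+\|G_\pm\|_{L^2_t\cZ^*}=O(1).
\end{equation}
In what follows, $y$ denotes any one of $v$, $v_+$ and $v_-$.

\subsubsection*{Step 1: a frequency gap}
Choose integers $R=R_n\to\infty$ so slowly that $\eta R^{2R}\to0$. For $0\le j<R$, let $\Pi_j=P_{\le\eta R^{2j+2}}-P_{\le\eta R^{2j}}$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_j\|\Pi_jy\|_X^6\lesssim\|y\|_X^6$. So there is $j=j_n$ such that $\Pi_jy=o(1)$ for all three choices of $y$. Put
\[
\lambda=\eta R^{2j+1},\qquad y^\lo=P_{\le\lambda/R}\,y,\qquad y^\hi=P_{>R\lambda}\,y .
\]
Then $\eta\le\lambda\to0$, and
\begin{equation}\label{gap}
P_{\le\lambda}y=y^\lo+o(1),\qquad P_{>\lambda}y=y^\hi+o(1).
\end{equation}
By \eqref{V1},
\begin{equation}\label{hismall}
\|\Gamma P_{>\lambda}(W^2v)\|_\cV\lesssim\eta\lambda^{-1/2}\to0 .
\end{equation}
Together with \eqref{V1} and \eqref{apriori}, this shows that $\|P_{>\lambda}y\|_\cV=O(1)$ for all three $y$. Note also that $y^\hi=P_{>R\lambda}P_{>\lambda}y$.

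\subsubsection*{Step 2: the two parts do not interact}
We claim that
\begin{equation}\label{cross}
\|y^\hi y^\lo\|_{L^3_{t,x}}\to0 .
\end{equation}
For $y=v_\pm$ this follows from \eqref{bilin} and \eqref{apriori}. For $y=v$ we use the following bound, valid for any half-line $J$ and $\lambda_1\le\lambda_2$:
\begin{equation}\label{comm}
\|P_{\le\lambda_1}(\one_JP_{>\lambda_2}f)\|_6\lesssim(\lambda_1/\lambda_2)^{5/6}\|f\|_6 .
\end{equation}
To prove it, write $P_{>\lambda_2}f=g'$, where $\|g\|_6\lesssim\lambda_2^{-1}\|f\|_6$ and $\|g\|_\infty\lesssim\lambda_2^{-5/6}\|f\|_6$. The distribution $\one_Jg'-(\one_Jg)'$ is a point mass of size at most $\|g\|_\infty$. So the left side of \eqref{comm} is $O(\lambda_1\|g\|_6+\lambda_1^{5/6}\|g\|_\infty)$, as required.

From \eqref{glue}, \eqref{gap} and \eqref{comm} we obtain $v^\lo=\sum_\pm P_{\le\lambda/R}(\one_{J_\pm}v_\pm^\lo)+o(1)$. Let $h$ be the kernel of $P_{\le\lambda/R}$, whose $L^1$ norm is an absolute constant. Then
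\begin{equation}\label{dom}
|v^\lo|\le|h|*\big(|v_+^\lo|+|v_-^\lo|\big)+o(1).
\end{equation}
The norm $\cV$ is invariant under spatial translations. Hence \eqref{bilin} bounds the product of $v^\hi$ with each translate of $v_\pm^\lo$ by $O(R^{-1/2})$ in $L^3_{t,x}$. Minkowski's inequality now gives \eqref{cross} for $y=v$.

\subsubsection*{Step 3: splitting the nonlinearity}
By \eqref{gap}, \eqref{cross} and H\"older's inequality,
\[
\|F(y)-F(y^\lo)-F(y^\hi)\|_{X'}\to0 .
\]
Since $F$ is a quintic polynomial, $P_{\le\lambda}F(y^\lo)=F(y^\lo)$ once $R\ge10$. By duality, \eqref{bilin} and \eqref{V1},
\[
\|\Gamma P_{\le\lambda}F(y^\hi)\|_X\le\sup_{\|\psi\|_{X'}\le1}\|y^\hi\|_X^4\,\|y^\hi\,P_{\le\lambda}\Gamma^*\psi\|_{L^3_{t,x}}=O(R^{-1/4}).
\]
Combining these facts with \eqref{gap}, we get
\begin{equation}\label{split}
\Gamma P_{\le\lambda}F(y)=\Gamma F(P_{\le\lambda}y)+o(1),\qquad\Gamma P_{>\lambda}F(y)=\Gamma F(P_{>\lambda}y)+o(1).
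\end{equation}

\subsubsection*{Step 4: comparison with \eqref{nls}}
By \eqref{hismall} and \eqref{split}, $P_{>\lambda}v$ solves \eqref{nls} up to an error $o(1)$. Its datum has mass at most $m$.

Next, $O_\pm(\chi_\pm F(v))=F(v_\pm)+E_\pm$, where $E_\pm=O_\pm(\chi_\pm F(v)-F(\chi_\pm v))$ is bounded in $X'$ and supported in $\{|x|\le3\}$. By duality and Bernstein's inequality,
\[
\|\Gamma P_{\le\lambda}E_\pm\|_X\lesssim\|E_\pm\|_{X'}\sup_{\|\psi\|_{X'}\le1}\|P_{\le\lambda}\Gamma^*\psi\|_{L^6_tL^\infty_x}=O(\lambda^{1/6}).
\]
Moreover, $\|\Gamma P_{\le\lambda}G_\pm\|_X=O(\lambda^{1/2})$ by \eqref{V2} and \eqref{apriori}. So \eqref{vpm} and \eqref{split} show that $P_{\le\lambda}v_\pm$ also solves \eqref{nls} up to an error $o(1)$. Its datum is odd about $\mp1$ and has mass at most $2m$. This doubling is the only reason for the factor $\frac12$ in the definition of $m_*$.

Theorem~\ref{dodson} and Lemma~\ref{stab} now bound the $X$ norms of $P_{>\lambda}v$, $P_{\le\lambda}v_+$ and $P_{\le\lambda}v_-$ by $K_0(2m)+o(1)$. By \eqref{gap} and \eqref{dom},
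\[
\|v\|_X\le(1+2\|h\|_1)K_0(2m)+o(1).
\]
This proves Lemma~\ref{smalldiss}, and with it Theorems~\ref{main} and~\ref{linear} in dimension one.\qed

\end{document}
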